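\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ap}{\alpha_{\mathrm{p}}}
\newcommand{\as}{\alpha_{\mathrm{s}}}
\newcommand{\bp}{\beta_{\mathrm{p}}}
\newcommand{\bs}{\beta_{\mathrm{s}}}
\newcommand{\GASP}{\mathsf{GASP}}

\begin{document}

\title{A Short Count of the $\GASP_r$ Degree Table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of servers used by a $\GASP_r$ code for secure distributed matrix multiplication is the number of distinct entries in its degree table. D'Oliveira, El Rouayheb, Heinlein, and Karpuk determined this number by counting repetitions row by row. We give a shorter proof, which splits the entries at the value $2KL$, where $K$ and $L$ are the partitioning parameters. The entries from $2KL$ on are those of a single block of the table, and the integers missing below $2KL$ are described by their residues modulo $K$. This gives a one-line formula, valid for all parameters, which we show to be equal to the original one. We also give short proofs of the three lower bounds of the same paper, one of them under a weaker hypothesis.
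\end{abstract}

\section{Introduction}

In secure distributed matrix multiplication (SDMM), a user hands the computation of a product $AB$ over a finite field to $N$ servers. The servers compute correctly, but no $T$ of them together may learn anything about $A$ or $B$. Under the outer product partitioning, $A$ is cut into row blocks $A_1,\ldots,A_K$ and $B$ into column blocks $B_1,\ldots,B_L$, and the user needs every product $A_kB_\ell$. A polynomial code hides the blocks with random matrices $R_t$ and $S_t$ in
\[
f(z)=\sum_{k=1}^K A_kz^{\alpha_k}+\sum_{t=1}^T R_tz^{\alpha_{K+t}},
\qquad
g(z)=\sum_{\ell=1}^L B_\ell z^{\beta_\ell}+\sum_{t=1}^T S_tz^{\beta_{L+t}}.
\]
Each server multiplies one evaluation of $f$ by one of $g$, and the user interpolates $fg$.

The exponents of $fg$ form the array $(\alpha_i+\beta_j)$. It is called a \emph{degree table} if the $\alpha_i$ are distinct, the $\beta_j$ are distinct, and each entry with $i\le K$ and $j\le L$ occurs only once in the array. Over a suitable extension field, a degree table with $N$ distinct entries gives a decodable and $T$-secure scheme with $N$ servers \cite[Theorem~1]{gasp}. The main theorem of \cite{dehk} computes $N$ for the family $\GASP_r$, and our purpose is to simplify its proof.

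\subsection{Related Work}

SDMM was introduced in \cite{ct}, and degree tables in \cite{gasp}. The latter paper treats the extreme cases $r=1$ and $r=\min\{K,T\}$ by inclusion--exclusion over the four blocks of the table. For general $r$, the proof in \cite{dehk} finds, in five cases, how many entries of each row have occurred in earlier rows. Adding these numbers then requires the evaluation of a truncated sum of floor functions.

Karpuk and Tajeddine \cite[Theorem~IV.1]{kt} compute $N$ for an extension of $\GASP_r$ to the grid partitioning. They work with unions of intervals, and their expression depends on whether $r$ divides $T$. Other degree tables with periodic exponents are constructed in \cite{catdog,bdt}. Byrne, D'Oliveira, and Tait \cite{bdt} count the entries of their $\mathsf{SHIFT}$ and $\mathsf{COVER}$ tables, and $\mathsf{COVER}$ is designed so that one block is absorbed by another. A partial absorption of this kind drives our proof. From \cite{dehk} we keep two ideas: the description of the random exponents as an initial segment of a periodic set, and the comparison of consecutive rows in the lower right block.

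Lower bounds which are stronger than those of \cite{dehk} in some regimes are now known: $N\ge KL+(KLT^2)^{1/3}$ for degree tables \cite{bdt}, and $N\ge KL+K+L$ for all linear schemes \cite{ft}. Our proofs use no result from any of these papers.

\subsection{Summary of Results}

\begin{itemize}
\item \textbf{The count:} We prove \cite[Theorem~1]{dehk} for all parameters, together with a much shorter form of its formula. The argument needs no inclusion--exclusion, no summation of floor functions, and no separate treatment of the case $r\nmid T$.
\item \textbf{Bounds:} As a secondary result, we give a short proof of \cite[Theorem~2]{dehk} and weaken the hypothesis of its second inequality to $K,L\ge2$.
\end{itemize}

\section{Main Results}

Write $\alpha=(\ap\mid\as)$ and $\beta=(\bp\mid\bs)$, where $\ap$ and $\bp$ have lengths $K$ and $L$, and $\as$ and $\bs$ have length $T$.

\begin{definition}[\cite{dehk}]\label{def:gasp}
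Let $K,L,T$ be positive integers and $1\le r\le\min\{K,T\}$. Let $D$ be the set of the $T$ smallest nonnegative integers whose residue modulo $K$ is less than $r$. The code $\GASP_r$ has exponents
\begin{align*}
\ap&=(0,1,\ldots,K-1), & \as&=(KL+d)_{d\in D},\\
\bp&=(0,K,\ldots,K(L-1)), & \bs&=(KL,KL+1,\ldots,KL+T-1).
\end{align*}
\end{definition}

In \cite{dehk} it is assumed that $L\le K$. We do not need this assumption. Below, $y_+$ stands for $\max\{0,y\}$.

\begin{theorem}\label{thm:count}
Write $T-1=uK+\mu$ with $0\le\mu<K$. The degree table of $\GASP_r$ has
\begin{equation}\label{eq:short}
N=2KL+2T-1+\left\lfloor\frac{T-1}{r}\right\rfloor\min\{T-1,K-r\}-G
\end{equation}
distinct entries, where $G=\big((L-1-u)(K-r)-(\mu-r)_+\big)_+$. Equivalently, as stated in \cite[Theorem~1]{dehk},
\begin{multline}\label{eq:long}
N=KL+2K+3T-2-\max\{K,\varphi\}+(L-2)\max\{0,\min\{r,r-\varphi\}\}\\
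+\left\lfloor\frac{T-1}{r}\right\rfloor\min\{T-1,K-r\}-\mathbf 1_{\varphi<r}\,E,
\end{multline}
where $\varphi=T-1-KL+2K$, $x=\min\{u-\mathbf 1_{\mu=0},\,L-3\}$, and
\[
E=\min\{0,\mu-r\}+ru+\frac{-Kx^2+(-K-2\varphi_++2T-2)x+T-1-\mu}{2}-u\cdot\frac{T-1+\mu}{2}.
\]
\end{theorem}

The terms of \eqref{eq:short} can be read off the table. There are $2KL$ nonnegative integers below $2KL$, and $G$ of them are missing from it. The remaining terms count the lower right block. We prove this in Section~\ref{sec:count}. In Section~\ref{sec:bounds} we prove the following bounds.

\begin{theorem}\label{thm:bounds}
The number $N$ of distinct entries of any degree table satisfies:
\begin{enumerate}
\item $N\ge KL+\max\{K,L\}+2T-1$;
\item $N\ge KL+\max\{K,L\}+2T$, provided that $K,L\ge2$;
\item $N\ge KL+K+L+2T-1-T\min\{K,L,T\}$.
\end{enumerate}
\end{theorem}

In \cite[Theorem~2]{dehk}, Inequality~2 is stated when $3\max\{K,L\}+3T-2<KL$ or $2\le K=L$. Each of these conditions implies $K,L\ge2$.

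\section{Notation}

For integers $a$ and $b$, let $[a,b)$ be the set of integers $n$ with $a\le n<b$. For sets $X$ and $Y$, let $X+Y$ be their sumset and $KX=\{Kn: n\in X\}$. We identify a vector of exponents with the set of its entries. The \emph{upper half} of a table is $\ap+\beta$, its \emph{lower left block} is $\as+\bp$, and its \emph{lower right block} is $\as+\bs$.

\section{A Motivating Example: $K=L=T=4$}

For $r=2$ we have $D=\{0,1,4,5\}$ and the following table. Entries of value at least $2KL=32$ are in bold.
\[
\begin{array}{c|cccc|cccc}
 &0&4&8&12&16&17&18&19\\ \hline
0&0&4&8&12&16&17&18&19\\
1&1&5&9&13&17&18&19&20\\
2&2&6&10&14&18&19&20&21\\
3&3&7&11&15&19&20&21&22\\ \hline
16&16&20&24&28&\mathbf{32}&\mathbf{33}&\mathbf{34}&\mathbf{35}\\
17&17&21&25&29&\mathbf{33}&\mathbf{34}&\mathbf{35}&\mathbf{36}\\
20&20&24&28&\mathbf{32}&\mathbf{36}&\mathbf{37}&\mathbf{38}&\mathbf{39}\\
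21&21&25&29&\mathbf{33}&\mathbf{37}&\mathbf{38}&\mathbf{39}&\mathbf{40}
\end{array}
\]
Every bold value occurs in the lower right block, which has $9$ distinct entries. Below $32$, the upper half covers $0,\ldots,22$, and the lower left block adds the integers congruent to $0$ or $1$ modulo $4$. Only $23,26,27,30,31$ are missing, so $G=5$ and $N=32-5+9=36$.

\section{$\GASP_r$ Codes}\label{sec:count}

By Definition~\ref{def:gasp}, the upper half of the table is
\[
[0,KL)\cup[KL,KL+K+T-1)=[0,KL+K+T-1).
\]
The lower left block is $KL+D+K[0,L)$, and the lower right block is $2KL+D+[0,T)$. Since $r\le\min\{K,T\}$, we have $[0,r)\subseteq D$.

\begin{lemma}\label{lem:large}
The entries of value at least $2KL$ are exactly those of the lower right block. Their number is $2T-1+\lfloor(T-1)/r\rfloor\min\{T-1,K-r\}$.
\end{lemma}

\begin{proof}
The lower right block has minimum $2KL$ and contains $[2KL,2KL+T)$. Entries of the upper half are less than $2KL+T$, so those of value at least $2KL$ lie in this interval. Now suppose that a lower left entry $KL+d+K\ell$ equals $2KL+d'$ with $d'\ge0$. Then $d'=d-K(L-\ell)$ is smaller than $d$ and has the same residue modulo $K$. Hence $d'\in D$, and this entry also lies in the lower right block.

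To count $D+[0,T)$, run through $D$ in increasing order. The first interval $d+[0,T)$ contributes $T$ integers, and a step of length $s$ to the next element of $D$ contributes $\min\{T,s\}$ more. Of the $T-1$ steps, every $r$-th has length $K-r+1$ and the others have length $1$. The total is
\[
T+(T-1)+\lfloor(T-1)/r\rfloor\big(\min\{T,K-r+1\}-1\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
Exactly $G$ integers of $[0,2KL)$ are missing from the table.
\end{lemma}

\begin{proof}
The lower right block has no entry below $2KL$. All lower left entries have residue less than $r$ modulo $K$. Conversely, since $[0,r)\subseteq D$, every integer of $[KL,2KL)$ with such a residue is a lower left entry. The missing integers are therefore those with residue at least $r$ in
\[
[KL+K+T-1,\,2KL)=[(L+1+u)K+\mu,\,2KL).
\]
If $u\ge L-1$, this interval is empty and $G=0$. Otherwise it consists of $L-1-u$ full periods of length $K$, with the first $\mu$ integers removed. Each period contains $K-r$ integers with residue at least $r$, and $(\mu-r)_+$ of these have been removed. This leaves $G$.
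\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
There are $2KL-G$ distinct entries below $2KL$ by Lemma~\ref{lem:small}, and Lemma~\ref{lem:large} counts the others. This gives \eqref{eq:short}. That \eqref{eq:long} is the same number is a substitution, carried out in the Appendix.
\end{proof}

\section{Bounds for the Degree Table}\label{sec:bounds}

We need a classical fact on sumsets \cite[Lemma~5.3, Proposition~5.8]{tv}, and recall its usual proof.

\begin{lemma}\label{lem:sumset}
Finite nonempty sets $X,Y\subseteq\mathbb Z$ satisfy $|X+Y|\ge|X|+|Y|-1$. If equality holds and $|X|,|Y|\ge2$, then $X$ and $Y$ are arithmetic progressions with the same difference.
\end{lemma}

\begin{proof}
List the sets as $x_0<\cdots<x_m$ and $y_0<\cdots<y_n$. Along any monotone lattice path from $(0,0)$ to $(m,n)$, the $m+n+1$ sums $x_i+y_j$ increase strictly. In the case of equality, every path lists $X+Y$ in order, so $x_i+y_j$ depends only on $i+j$. Then $x_{i+1}-x_i=y_{j+1}-y_j$ for all $i<m$ and $j<n$.
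\end{proof}

The arguments for Inequalities~1 and~3 are condensed from \cite{dehk}. For Inequality~2 we start from the same equality case, and replace the eleven-part structure lemma \cite[Lemma~9]{dehk} by an intersection of two intervals.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By symmetry, assume $L\le K$. Let $I$ be the set of entries outside the block $\ap+\bp$. It is disjoint from that block, and $N=KL+|I|$. By Lemma~\ref{lem:sumset}, the subset $J=\alpha+\bs$ of $I$ has at least $K+2T-1$ elements. This is Inequality~1.

If $L\le T$, Inequality~3 follows from Inequality~1, because $T\min\{K,L,T\}\ge L$. Let $L>T$, and fix $c\in\as$. For each $s\in\bs$, the set $c+\bp\subseteq I$ meets $\as+s$ in at most $T-1$ elements, since it does not contain $c+s$. It meets $\ap+s$ in at most one element: if $c+b=a+s$ and $c+b'=a'+s$ with $a,a'\in\ap$ and $b,b'\in\bp$, then $a+b'=a'+b$, which forces $b=b'$. So at most $T^2$ of the $L$ elements of $c+\bp$ lie in $J$. Hence $|I|\ge K+2T-1+L-T^2$, which is Inequality~3.

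For $T=1$, Inequality~2 follows from Inequality~3. Let $T\ge2$ and suppose that $|I|=K+2T-1$. We show that $L=1$. We have $I=J$, and by Lemma~\ref{lem:sumset} the sets $\alpha$ and $\bs$ are progressions with the same difference. Translate $\alpha$ and $\beta$ and divide both by this difference, so that
\[
\alpha=[0,K+T),\qquad \bs=[0,T),\qquad I=[0,K+2T-1).
\]
Let $b\in\bp$. Then $\as+b\subseteq I$, so $b$ is an integer, while $\ap+b$ is disjoint from $I$. Thus the intervals $\alpha+b$ and $I$, both longer than $T$, intersect exactly in the $T$-element set $\as+b$. They must overlap at their ends, so either $b=-K$ and $\as=[K,K+T)$, or $b=K+T-1$ and $\as=[0,T)$. In particular $\as$ determines $b$, and $L=1$.
\end{proof}

\appendix

\subsection*{Proofs for Section V}

We check that \eqref{eq:short} and \eqref{eq:long} agree. Since $KL+2K+3T-2=2KL+2T-1+\varphi$, we must show that
\begin{equation}\label{eq:goal}
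G=(K-\varphi)_+-(L-2)(r-\varphi_+)_++\mathbf 1_{\varphi<r}\,E.
\end{equation}
Put $\delta=u-x$. Substituting $T-1=uK+\mu$ gives
\[
\varphi=(u+2-L)K+\mu,\qquad
E=\min\{0,\mu-r\}+ru-\mu\delta-\varphi_+x-K\,\frac{\delta(\delta-1)}{2}.
\]

If $u\ge L-1$, then $\varphi\ge K\ge r$, and both sides of \eqref{eq:goal} are zero.

If $u=L-2$, then $\varphi=\mu$, $x=L-3$, $\delta=1$, and $G=K-\max\{r,\mu\}$. For $\mu\ge r$, the right side of \eqref{eq:goal} is $K-\mu$. For $\mu<r$, we have $E=(L-3)(r-\mu)$, and the right side is $K-\mu-(r-\mu)=K-r$.

If $u\le L-3$, then $\varphi<0$ and $\delta=\mathbf 1_{\mu=0}$, so $E=\min\{0,\mu-r\}+ru$. The right side of \eqref{eq:goal} is
\[
(L-1-u)K-\mu-(L-2-u)r+\min\{0,\mu-r\}=(L-1-u)(K-r)-(\mu-r)_+ .
\]
This is nonnegative because $(\mu-r)_+\le K-r$, so it equals $G$. \hfill$\square$

\end{document}
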